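\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Birkhoff's Theorem in Higher Dimensions:\\
Billiard Trajectories of Minimal Period Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and Survey of Results}

By a theorem of Birkhoff, a smooth strictly convex billiard table in the plane has a periodic trajectory of every minimal period $n\geq 2$. In higher dimensions critical point theory still produces trajectories which close up after $n$ reflections. If $n$ is composite, however, these may be shorter trajectories run through several times. For even $n$ such iterates are always present, since the ball can bounce back and forth along a diameter. This paper is concerned with the problem whether the even periods occur as minimal periods.

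For the first composite period, $n=4$, we give a positive answer in every dimension and for all tables outside of an explicit, closed and nowhere dense set. For the other periods we give a positive answer under a metric condition on the table which depends neither on the period nor on the dimension. We do not solve the problem completely. The exceptional tables for $n=4$, and the tables violating the metric condition for even $n\geq 6$, are left undecided.

\subsection{Background}

Throughout, a {\bf table} is a compact convex body $K\subset\R^{m+1}$, $m\geq 2$, whose boundary $S$ is smooth and has a positive definite second fundamental form. The inscribed $n$-gons form the cyclic configuration space
$$
G_n=\{x\in S^{\times n}\ \vert\ x_j\neq x_{j+1}\ \text{for all}\ j\in\Z_n\},
$$
and the {\bf $n$-periodic trajectories} are the critical points of the length
$$
L:G_n\to\R,\qquad L(x)=\sum_{j\in\Z_n}\abs{x_{j+1}-x_j}.
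$$
A trajectory has {\bf minimal period} $n$ if no nontrivial cyclic shift fixes it. Its {\bf index} is the number of negative eigenvalues of the Hessian of $L$. The $2$-periodic trajectories are the {\bf double normals}, that is, the chords perpendicular to $S$ at both ends.

In the plane, $G_n$ splits into components labelled by the rotation number, and Birkhoff \cite{Bi} avoids the iterates by working in a component whose rotation number is prime to $n$. For $m\geq 2$ the space $G_n$ is connected and this device is lost. Following work of Babenko \cite{Ba}, the cohomology of $G_n$ was computed by Farber and Tabachnikov \cite{FT1,FT2}, who deduced lower bounds for the number of $n$-periodic trajectories. They point out in \cite{FT1} that for composite $n$ the trajectories so obtained may be iterates. The bounds of Karasev \cite{Ka} concern odd prime periods. The work closest to ours is that of Mazzucchelli \cite{Ma}, who developed an iteration theory for billiards. He proved that for every prime there are infinitely many distinct trajectories whose periods are powers of that prime, but his theorem does not say which powers occur. We know of no earlier result which gives a prescribed even minimal period $n>2$ for a generic table with $m\geq2$.

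\subsection{Survey of the Main Results}

We denote by $p(K)$ the smallest perimeter of an orthogonal projection of $K$ onto a $2$-plane.

\begin{defn}
A double normal of length $\ell$ is called {\bf focal} if one of the $2m$ principal radii of curvature of $S$ at its two ends is equal to $\ell$.
\end{defn}

In other words, one end of the chord is a center of curvature at the other end. Our main result holds for all tables, without any nondegeneracy assumption.

\begin{thm}[Period four]\label{main}
For every table $K\subset\R^{m+1}$ at least one of the following holds.
\begin{itemize}
\item[(1)] There is a trajectory of minimal period $4$. It has length less than $p(K)$ and index at most $m+2$.
\item[(2)] There is a focal double normal of length $\ell<p(K)/4$ such that at most two of the $2m$ principal radii at its ends are smaller than $\ell$.
\end{itemize}
\end{thm}

The trajectory in (1) is allowed to have the form $(x_1,x_2,x_3,x_2)$ with $x_1\neq x_3$. The alternative (2) is very restrictive. It cannot occur if $K$ has constant width, or if at every point of $S$ two of the principal radii are smaller than the minimal width of $K$. Moreover, it can always be destroyed by a small perturbation.

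\begin{thm}[Generic tables]\label{generic}
The tables without a focal double normal form a $C^2$-open and $C^\infty$-dense set. Each of them has a trajectory of minimal period $4$.
\end{thm}

Here tables are identified with their support functions. The cohomology class behind Theorem \ref{main} exists for every period, and a simpler argument with it gives the next result.

\begin{thm}[All periods]\label{all}
Assume that the table $K$ contains a ball of radius $r$ and that $p(K)\leq 8r$. Then $K$ has a trajectory of minimal period $n$ for every $n\geq 2$.
\end{thm}

This applies, for example, to every table which contains a ball of radius $r$ and lies in a cylinder $D^2\times\R^{m-1}$ over a disc of radius $4r/\pi$. No bound on the curvature or on the diameter is needed.

\subsection{Sketch of the Argument}

The shift by two steps is an involution $\rho$ of $G_4$, and its fixed points are the doubled chords. We have to find a critical point of $L$ off the fixed set. The compactly supported cohomology of $G_4$ begins in degree $m+2$, and we consider the critical level of this lowest class. A doubled double normal can have index $m+2$, so that the index alone does not exclude it.

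The proof combines two observations. The first is geometric. Every double normal has index at least $m$, and if its index is larger than $m$, then its double has index at least $m+3$. Hence only double normals of the least possible index compete. The second is topological. An equivariant class which is created at such a double normal remains nonzero on the fixed set, because there are no critical points of lower index to cancel it. But the lowest class of $G_4$ vanishes on the fixed set.

The tools are classical. The splitting of the Hessian of an iterate is due to Bott \cite{Bo}, and was carried over to billiards in \cite{Ma}. Index bounds were used to control minimal periods by Ekeland and Hofer \cite{EH}. Restricting the equivariant cohomology of sublevel sets to the fixed set is the method of Smith and Borel \cite{Br}, and a recent application to closed geodesics is \cite{CDZ}. Theorem \ref{all} excludes iterates by their length, as in the pinching theorem of Ekeland and Lasry \cite{EL}. It uses a sweepout by parallel plane sections, as do Dibble and Hoisington \cite{DH} for closed geodesics on convex hypersurfaces.

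\section{Inscribed Polygons and the Lowest Class}

In this section we construct a cohomology class of $G_n$ and estimate its critical level. All cohomology groups have coefficients in $\Z_2$, and $H_c^*$ denotes cohomology with compact supports. We recall that $H_c^*$ restricts to closed subsets and extends by zero from open subsets. For a closed subset $F$ of a locally compact space $Z$ there is a natural exact sequence
\begin{equation}\label{les}
\cdots\to H_c^{j-1}(F)\xrightarrow{\ \delta\ }H_c^j(Z\setminus F)\to H_c^j(Z)\to H_c^j(F)\to\cdots.
\end{equation}
Also, $H_c^*$ vanishes on the product of a locally compact space with a half-open interval.

\subsection{The Length Function}

We begin by replacing $L$ with a proper function. Let
$$
\Pi(x)=\prod_{j\in\Z_n}\abs{x_{j+1}-x_j}.
$$
We use Proposition 4.1 of \cite{FT1}, see also Proposition 2.1 of \cite{Ma}. It states that for all sufficiently small $\varepsilon>0$ the set $\{\Pi\geq\varepsilon\}$ is a compact manifold with boundary which contains all critical points of $L$, and that the gradient $\nabla L$ points inward along its boundary. Hence there is an $\varepsilon_0>0$ such that
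\begin{equation}\label{inward}
\nabla L\neq0\quad\text{and}\quad d\Pi(\nabla L)\geq 0\qquad\text{on}\ \{0<\Pi\leq\varepsilon_0\}.
\end{equation}

\begin{lem}\label{proper}
There is a smooth proper function $f:G_n\to\R$ which is invariant under cyclic shifts and satisfies $f\leq L$. It has the same critical points as $L$. These form a compact set, and $f=L$ near this set.
\end{lem}
\begin{proof}
Choose a smooth nondecreasing function $\chi:(0,\infty)\to(-\infty,0]$ which vanishes on $[\varepsilon_0,\infty)$ and tends to $-\infty$ at $0$. Set $f=L+\chi\circ\Pi$. Since $L$ is bounded, the sets $\{f\geq t\}$ are compact. On $\{\Pi\leq\varepsilon_0\}$ we have $df(\nabla L)\geq\abs{\nabla L}^2>0$ by \eqref{inward}, and on $\{\Pi\geq\varepsilon_0\}$ we have $f=L$.
\end{proof}

\subsection{The Lowest Class}

Besides $G_n$ we need the space of open chains
$$
W_n=\{x\in S^{\times n}\ \vert\ x_j\neq x_{j+1}\ \text{for}\ 1\leq j\leq n-1\}.
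$$
It is obtained from $W_1=S$ by $n-1$ successive bundles with fiber $\R^m$. Consequently,
\begin{equation}\label{W}
H_c^j(W_n)\cong H^{j-(n-1)m}(S).
\end{equation}
We have $G_2=W_2$. For $n\geq3$ the set $G_n$ is open in $W_n$, and we identify its complement $\{x_n=x_1\}$ with $G_{n-1}$. The groups in the next lemma are known from \cite{FT1} by duality. We give a direct proof since we need the description of the generator.

\begin{lem}\label{lowest}
We have $H_c^j(G_n)=0$ for $j<n+m-2$, and $H_c^{n+m-2}(G_n)\cong\Z_2$. The generators $\alpha_n$ satisfy $\alpha_n=\delta\alpha_{n-1}$ for $n\geq 3$.
\end{lem}
\begin{proof}
For $n=2$ this is \eqref{W}. For $n\geq3$ we have
$$
(n-1)m-(n+m-2)=(n-2)(m-1)>0,
$$
so that $H_c^j(W_n)=0$ for $j\leq n+m-2$. By \eqref{les}, the map $\delta:H_c^{j-1}(G_{n-1})\to H_c^j(G_n)$ is an isomorphism for these $j$. The lemma follows by induction.
\end{proof}

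\subsection{Plane Sections}

Next we show that $\alpha_n$ is detected by short polygons.

\begin{lem}\label{sections}
There is a closed subset $Z_n\subset G_n$ satisfying $\alpha_n\vert Z_n\neq0$ and $\sup_{Z_n}L<p(K)$.
\end{lem}
\begin{proof}
Let $E$ be an oriented $2$-plane realizing $p(K)$, and fix a nonzero vector $e\in E$. Let $\Omega\cong\R^{m-1}$ be the interior of the projection of $K$ onto $E^\perp$. For $y\in\Omega$ the set $S\cap(y+E)$ is a closed strictly convex curve. We parametrize it by $\gamma_y:[0,1]\to S$, with constant speed and in the positive sense, starting at the point where $\ip{\cdot}{e}$ is maximal. Since $K$ is strictly convex, the curves shrink to points as $y$ tends to $\partial\Omega$. We define
$$
Z_n=\{(\gamma_y(0),\gamma_y(t_2),\ldots,\gamma_y(t_n))\ \vert\ y\in\Omega,\ 0<t_2<\cdots<t_n<1\}.
$$
The closure of $Z_n$ in $S^{\times n}$ is compact. It consists of constant polygons and of convex polygons, possibly degenerate, inscribed in the curves $\gamma_y$. Such an inscribed polygon is strictly shorter than $\gamma_y$. The length of $\gamma_y$ is at most $p(K)$, because the perimeter of plane convex sets is monotone under inclusion. This proves $\sup_{Z_n}L<p(K)$.

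We prove the remaining assertions by induction. Define $\sigma:S\to S$ by $\sigma(\gamma_y(t))=\gamma_y(0)$, and by $\sigma(x)=x$ if $x$ lies over $\partial\Omega$. This map is continuous and not surjective. If $\Gamma=\{(\sigma(x),x)\ \vert\ x\in S\}$, then $Z_2=\Gamma\cap G_2$ is closed in $G_2$. Let $v$ generate $H^m(S)$. The class $v\times1+1\times v$ is nonzero and vanishes on the diagonal of $S\times S$. By \eqref{les} it is the extension by zero of $\alpha_2$. Its restriction to $\Gamma\cong S$ is $\sigma^*v+v=v\neq0$, and this restriction is the extension by zero of $\alpha_2\vert Z_2$. Hence $\alpha_2\vert Z_2\neq0$.

For $n\geq3$ we define $\widehat Z_n\subset W_n$ in the same way as $Z_n$, but allowing $t_n=1$. Its parametrization is continuous and injective. It is also proper as a map into $W_n$, since two consecutive points of the chain collide whenever the parameters leave every compact set. Thus $\widehat Z_n$ is closed in $W_n$ and homeomorphic to $\R^{n+m-3}\times(0,1]$, so that $H_c^*(\widehat Z_n)=0$. Moreover,
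$$
\widehat Z_n\cap G_n=Z_n\quad\text{and}\quad \widehat Z_n\cap G_{n-1}=Z_{n-1}.
$$
It follows that $Z_n$ is closed in $G_n$ and that $\delta:H_c^{*}(Z_{n-1})\to H_c^{*+1}(Z_n)$ is an isomorphism. By naturality, $\alpha_n\vert Z_n=\delta(\alpha_{n-1}\vert Z_{n-1})\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $f$ be the function of Lemma \ref{proper} and let $t=\sup_{Z_n}L$. Then $Z_n$ is a closed subset of $\{f\leq t\}$, so that $H_c^*(\{f\leq t\})\neq0$ by Lemma \ref{sections}. If the proper function $f$ had no critical value in $(-\infty,t]$, then $\{f\leq t\}$ would be diffeomorphic to $f^{-1}(t)\times(-\infty,t]$, and this group would vanish. Hence there is an $n$-periodic trajectory of length at most $t<p(K)\leq8r$. By Lemma \ref{short} in the appendix, every periodic trajectory has length at least $4r$, so that every proper iterate has length at least $8r$. The trajectory which we found therefore has minimal period $n$.
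\end{proof}

\section{Involutions and Critical Points}

This section is independent of billiards. It contains a criterion for an invariant Morse function to have a critical point off the fixed set of an involution.

\subsection{Equivariant Cohomology}

We fix a degree $q$ and an integer $N>q+1$, and we only consider degrees up to $q$. If $\rho$ is an involution of a locally compact space $Z$, we set
$$
H^j_\rho(Z)=H_c^j\bigl((Z\times S^N)/\Z_2\bigr),
$$
where $\Z_2$ acts by $\rho$ on $Z$ and antipodally on the unit sphere $S^N\subset\R^{N+1}$. The sequence \eqref{les} holds for $H_\rho^*$ and invariant closed subsets. Let $w$ be the generator of $H^1(\R P^N)$. We shall use the following standard facts about the bundle $(Z\times S^N)/\Z_2\to\R P^N$ with fiber $Z$, see \cite{Br}.

\begin{itemize}
\item[(E1)] If $H_c^j(Z)=0$ for $j<q$, then the restriction to a fiber maps $H_\rho^q(Z)$ isomorphically onto the $\rho$-invariant part of $H_c^q(Z)$.
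\item[(E2)] If $\rho$ is the identity, then $H^j_\rho(Z)=\bigoplus_{i\leq j} w^{j-i}H_c^i(Z)$.
\item[(E3)] If $Z$ consists of two copies of $\R^k$ interchanged by $\rho$, then $H^q_\rho(Z)=0$ unless $k=q$.
\item[(E4)] Let $Z=\R^a\oplus\R^b$ and $\rho(s,\nu)=(s,-\nu)$. If $a+b>q$, then $H^q_\rho(Z)=0$. If $a+b\leq q$, then $H^q_\rho(Z)\cong\Z_2$, and the generator restricts on the fixed set $\R^a$ to $w^{q-a}u$, where $u$ generates $H_c^a(\R^a)$.
\end{itemize}

Here (E1) is read off from the Leray spectral sequence, while (E2) and (E3) follow from the K\"unneth formula. In (E4) the generator is $w^{q-a-b}$ times the Thom class. The Thom class restricts to $w^bu$, since $w^b$ is the Euler class modulo $2$ of the sum of $b$ tautological line bundles.

\subsection{Critical Points off the Fixed Set}

Let $\rho$ be a smooth involution of a manifold $X$ without boundary, and let $Y$ be its fixed set. Let $f:X\to\R$ be a proper invariant Morse function which is bounded above and has finitely many critical points. We abbreviate $X^t=\{f\leq t\}$ and $Y^t=Y\cap X^t$.

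The critical points of $f\vert Y$ are the critical points of $f$ lying in $Y$. At such a point $y$ the eigenspaces of $d\rho(y)$ for the eigenvalues $+1$ and $-1$ are orthogonal with respect to the Hessian. We denote the indices of the Hessian on these two spaces by $a(y)$ and $b(y)$, and call them the {\bf tangential} and the {\bf normal index}. Thus $a(y)$ is the index of $f\vert Y$, and $a(y)+b(y)$ is the index of $f$.

For a nonzero class $\theta\in H^q_\rho(X)$ we define the level
$$
c(\theta)=\inf\{t\ \vert\ \theta\vert X^t\neq0\}.
$$
It is finite. Indeed, $X^t=X$ for large $t$. If $t$ lies below all critical values, then $X^t$ is equivariantly diffeomorphic to $f^{-1}(t)\times(-\infty,t]$, so that $H_\rho^*(X^t)=0$.

\begin{prop}\label{free}
Assume that there is an integer $m$ such that every critical point $y\in Y$ satisfies
\begin{equation}\label{gap}
\text{either}\quad a(y)=m,\qquad\text{or}\quad a(y)>m\ \ \text{and}\ \ a(y)+b(y)>q.
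\end{equation}
Let $\theta\in H_\rho^q(X)$ be a nonzero class with $\theta\vert Y=0$. Then $f$ has a critical point $z\notin Y$ of index $q$ with $f(z)=c(\theta)$.
\end{prop}
\begin{proof}
Choose $s<c(\theta)<t$ such that $[s,t]$ contains no critical value other than possibly $c(\theta)$. Then $\theta\vert X^s=0$ and $\theta\vert X^t\neq0$. By \eqref{les}, the class $\theta\vert X^t$ is the extension by zero of a nonzero class
$$
\beta\in H^q_\rho(X^t\setminus X^s).
$$
Up to an equivariant deformation, $X^t$ is obtained from $X^s$ by attaching the negative discs of the critical points on the level $c(\theta)$, see \cite{Wa}. The fixed parts of these discs are the negative discs for $f\vert Y$. Hence $\beta$ has one component for each orbit of critical points on this level, and this decomposition is compatible with the restriction to $Y$.

Arguing by contradiction, we assume that there is no critical point $z$ as in the statement. By (E3), the orbits outside of $Y$ do not contribute to $\beta$. By (E4) and \eqref{gap}, the points $y\in Y$ with $a(y)>m$ do not contribute either. So $\beta$ is a nonempty sum of generators belonging to points $y\in Y$ with $a(y)=m$. Using (E4) once more we obtain
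$$
\beta\vert(Y^t\setminus Y^s)=w^{q-m}u\qquad\text{for some}\ \ 0\neq u\in H_c^m(Y^t\setminus Y^s).
$$
All critical points of the proper Morse function $f\vert Y$ have index at least $m$. Therefore $H_c^{m-1}(Y^s)=0$, and by \eqref{les} the extension by zero $\bar u\in H_c^m(Y^t)$ of $u$ is nonzero. In view of (E2) we conclude that
$$
\theta\vert Y^t=w^{q-m}\bar u\neq0.
$$
This contradicts $\theta\vert Y=0$ and proves the proposition.
\end{proof}

\section{Trajectories of Period Four}

We shall apply Proposition \ref{free} with
$$
X=G_4,\qquad \rho(x_1,x_2,x_3,x_4)=(x_3,x_4,x_1,x_2),\qquad q=m+2.
$$
The fixed set $Y=\{x_1=x_3,\ x_2=x_4\}$ consists of the doubled chords. The critical points of $L$ in $Y$ are the doubled double normals, and those outside of $Y$ are the trajectories of minimal period $4$. In the next two subsections we verify the two hypotheses of the proposition.

\subsection{The Second Variation at a Double Normal}

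Let $y=(P,Q,P,Q)$ be a doubled double normal of length $\ell=\abs{P-Q}$, possibly degenerate. We denote by $a(y)$ and $b(y)$ the tangential and the normal index of $L$ at $y$. By $\bar a(y)$ we denote the sum of the index and the nullity of the tangential Hessian.

\begin{lem}\label{hessian}
The following holds for every double normal.
\begin{itemize}
\item[(1)] The normal index $b(y)$ is the number of principal radii at $P$ and $Q$ which are smaller than $\ell$. The normal Hessian is degenerate if and only if the double normal is focal.
\item[(2)] $a(y)\geq m$.
\item[(3)] $b(y)\geq2(\bar a(y)-m)$.
\end{itemize}
\end{lem}
\begin{proof}
We choose coordinates in $\R^m\times\R$ with $P=(0,0)$ and $Q=(0,\ell)$. Near these points $S$ is parametrized by $u\mapsto(u,\varphi(u))$ and $v\mapsto(v,\ell-\psi(v))$. The functions $\varphi$ and $\psi$ vanish at $0$ together with their first derivatives, and their Hessians at $0$ are the second fundamental forms. Set
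$$
A=I-\ell\,\varphi''(0)\quad\text{and}\quad C=I-\ell\,\psi''(0).
$$
The eigenvalues of these symmetric matrices are the numbers $1-\ell/R<1$, where $R$ runs through the principal radii at $P$ and at $Q$, respectively. Up to terms of third order, the distance between the points with parameters $u$ and $v$ is equal to $\ell+h(u,v)/(2\ell)$, where
$$
h(u,v)=\ip{Au}{u}-2\ip{u}{v}+\ip{Cv}{v}.
$$
We give $x_1,x_3$ the parameters $u\pm\xi$ and $x_2,x_4$ the parameters $v\pm\eta$. Then $\rho$ acts by $(u,v,\xi,\eta)\mapsto(u,v,-\xi,-\eta)$. In a quadrilateral each of the vertices $x_1,x_3$ is joined to each of the vertices $x_2,x_4$. Summing over the four choices of signs we find, up to terms of third order,
$$
L=4\ell+\frac{2}{\ell}\Bigl(h(u,v)+\ip{A\xi}{\xi}+\ip{C\eta}{\eta}\Bigr).
$$
Up to a positive factor, the tangential Hessian is therefore $h$, and the normal Hessian is $A\oplus C$. This proves (1). Since $h(u,u)=\ip{(A+C-2I)u}{u}<0$ for $u\neq0$, we obtain (2).

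To prove (3), let $b_1$ and $b_2$ be the indices of $A$ and $C$, so that $b(y)=b_1+b_2$. There is a subspace $V\subset\R^m$ of dimension $m-b_1$ on which $\ip{Au}{u}\geq 0$. If $\varepsilon>0$ satisfies $\varepsilon\Vert C\Vert<2$, then
$$
h(u,-\varepsilon u)=\ip{Au}{u}+2\varepsilon\abs{u}^2+\varepsilon^2\ip{Cu}{u}>0
$$
for all $u\in V\setminus\{0\}$. Hence the form $h$ on $\R^{2m}$ is positive definite on a subspace of dimension $m-b_1$, which means that $\bar a(y)\leq m+b_1$. Exchanging the roles of $A$ and $C$ gives $\bar a(y)\leq m+b_2$. Adding the two inequalities we obtain (3).
\end{proof}

\subsection{Restriction to the Fixed Set}

By Lemma \ref{lowest}, the group $H_c^j(G_4)$ vanishes for $j<m+2$, and $H_c^{m+2}(G_4)\cong\Z_2$ is generated by $\alpha_4$. The generator is necessarily $\rho$-invariant. By (E1) there is a unique class $\theta\in H^{m+2}_\rho(G_4)$ whose restriction to a fiber is $\alpha_4$.

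\begin{lem}\label{vanish}
The class $\theta$ vanishes on $Y$.
\end{lem}
\begin{proof}
We pass through the intermediate space
$$
B=\{x\in W_4\ \vert\ x_2=x_4\}\cong W_3.
$$
It is closed in $W_4$. It is also contained in the open subset $G_4$, because $x_4=x_2\neq x_1$ on $B$. Consequently, the restriction map factors as
$$
H_c^{m+2}(G_4)\to H_c^{m+2}(W_4)\to H_c^{m+2}(B).
$$
Since $m+2<3m$, the middle group vanishes by \eqref{W}. Hence $\alpha_4\vert B=0$.

The set $B$ is $\rho$-invariant, and $H_c^j(B)=0$ for $j<2m$ by \eqref{W}. Since $m+2\leq2m$, we may apply (E1) to $B$, and conclude from $\alpha_4\vert B=0$ that $\theta\vert B=0$. The lemma follows because $Y$ is a closed subset of $B$.
\end{proof}

\subsection{Perturbation and Proof of the Main Theorem}

The length need not be a Morse function. We shall apply Proposition \ref{free} to invariant perturbations of it and pass to the limit. The perturbations do not have to come from tables. This is possible because Lemma \ref{hessian} takes the nullity into account.

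\begin{proof}[Proof of Theorem \ref{main}]
Let $f:G_4\to\R$ be the function of Lemma \ref{proper}. By a theorem of Wasserman \cite{Wa}, if a finite group acts smoothly on a closed manifold, then the invariant Morse functions are $C^\infty$-dense among the invariant smooth functions. We take an invariant cutoff function $\phi$ with compact support in $G_4$ which is equal to $1$ near the critical set of $f$. We then choose invariant Morse functions $g_k$ on $S^{\times4}$ converging to $f$ in $C^\infty$ near the support of $\phi$, and set
$$
f_k=f+\phi\cdot(g_k-f).
$$
These functions are proper, invariant and bounded above. For large $k$ their critical points lie in the interior of $\{\phi=1\}$, so that they are Morse functions with finitely many critical points. Every sequence of critical points of the $f_k$ has a subsequence converging to a critical point of $L$.

We claim that $f_k$ satisfies \eqref{gap} with $q=m+2$ if $k$ is large. Otherwise, after passing to a subsequence, there are critical points $y_k\in Y$ of $f_k$ which violate \eqref{gap} and converge to a doubled double normal $y$. Let $a_k$ and $b_k$ be the tangential and the normal index of $f_k$ at $y_k$. Since the Hessians converge, we have for large $k$,
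$$
a(y)\leq a_k\leq\bar a(y)\quad\text{and}\quad b_k\geq b(y).
$$
Lemma \ref{hessian} now gives $a_k\geq m$ and $b_k\geq2(a_k-m)$. If $a_k>m$, it follows that $a_k+b_k\geq m+3>q$. So $y_k$ satisfies \eqref{gap} after all, and the claim is proved.

By Lemma \ref{vanish} and Proposition \ref{free}, the function $f_k$ has a critical point $z_k\notin Y$ of index $m+2$, lying on the level of $\theta$ with respect to $f_k$. If $t\geq\sup_{Z_4}f_k$, then $\alpha_4$ is nonzero on $\{f_k\leq t\}$ by Lemma \ref{sections}, and hence so is $\theta$. Therefore $f_k(z_k)\leq\sup_{Z_4}f_k$. A subsequence of $(z_k)$ converges to a critical point $z$ of $L$. Its index is at most $m+2$, and
$$
L(z)\leq\sup_{Z_4}f\leq\sup_{Z_4}L<p(K).
$$
If $z\notin Y$, then alternative (1) of the theorem holds.

Assume now that $z\in Y$. Then $z$ is a doubled double normal whose length $\ell$ satisfies $4\ell=L(z)<p(K)$. From $a(z)+b(z)\leq m+2$ and $a(z)\geq m$ we deduce $b(z)\leq2$. By Lemma \ref{hessian}, at most two of the principal radii are smaller than $\ell$.

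It remains to show that this double normal is focal. We use the coordinates from the proof of Lemma \ref{hessian}, writing $s=(u,v)$ and $\nu=(\xi,\eta)$. Then $z_k=(s_k,\nu_k)\to(0,0)$ and $\nu_k\neq0$. The invariance of $f_k$ implies $\partial_\nu f_k(s_k,0)=0$, so that
$$
0=\frac{\partial_\nu f_k(s_k,\nu_k)}{\abs{\nu_k}}
=\int_0^1\partial_\nu^2f_k(s_k,\tau\nu_k)\,\frac{\nu_k}{\abs{\nu_k}}\,d\tau.
$$
A subsequence of $\nu_k/\abs{\nu_k}$ converges to a unit vector, and this vector lies in the kernel of the normal Hessian of $L$ at $z$. By Lemma \ref{hessian} the double normal is focal, and alternative (2) holds. This finishes the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}
Lemma \ref{hessian} is special to the period four. It rests on the fact that in a quadrilateral every odd vertex is joined to every even vertex, so that the normal Hessian splits into the two diagonal blocks of the tangential one. We have no substitute for it for longer periods.
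\end{remark}

\section{Appendix}

We supply here the two facts from convex geometry on which Theorems \ref{generic} and \ref{all} rely.

\subsection{Tables without Focal Double Normals}

Tables correspond to smooth support functions $H$ on the unit sphere of $\R^{m+1}$ for which $R(u)=\nabla^2H(u)+H(u)I$ is positive definite. The point of $S$ with outer normal $u$ is $x(u)=H(u)u+\nabla H(u)$, and the principal radii at this point are the eigenvalues of $R(u)$. In terms of the width $\omega(u)=H(u)+H(-u)$ we have
$$
x(u)-x(-u)=\omega(u)u+\nabla\omega(u).
$$
Hence the double normals correspond to the pairs $\pm u$ of critical points of $\omega$, and their lengths are the critical values.

\begin{proof}[Proof of Theorem \ref{generic}]
A table has a focal double normal if and only if there is a unit vector $u$ satisfying
$$
\nabla\omega(u)=0\quad\text{and}\quad\det\bigl(R(u)-\omega(u)I\bigr)=0.
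$$
Since the sphere is compact, this is a $C^2$-closed condition on $H$.

To prove the density, we first add a $C^\infty$-small even function to $H$ so that $\omega$ becomes a Morse function on $\R P^m$. Then $\omega$ has finitely many critical points. Next we replace $H$ by $H+t$ for a constant $t>0$. The critical points of the width do not change, while $R(u)-\omega(u)I$ is replaced by $R(u)-\omega(u)I-tI$. For all but finitely many $t$ this matrix is invertible at every critical point. This proves the first assertion. The second one follows from Theorem \ref{main}.
\end{proof}

\subsection{A Lower Bound for the Length}

The following estimate is due to Ghomi \cite{Gh}. The short proof follows the idea of Bezdek and Bezdek \cite{BB}.

\begin{lem}\label{short}
If the table $K$ contains a ball of radius $r$, then every periodic trajectory has length at least $4r$.
\end{lem}
\begin{proof}
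Let $x$ be a periodic trajectory of length $\lambda$. Choose two points $P$ and $Q$ dividing the polygon into arcs of equal length. Every point $z$ of the polygon satisfies $\abs{z-P}+\abs{z-Q}\leq\lambda/2$. So the polygon lies in the ball of radius $\lambda/4$ around $(P+Q)/2$. If $\lambda<4r$, there is therefore a vector $v$ such that all points $x_j+v$ lie in the interior of $K$. Denoting by $u_j$ the outer normal at $x_j$, this implies $\ip{v}{u_j}<0$ for all $j$.

Let $e_j$ be the unit vector in the direction of $x_{j+1}-x_j$. By the reflection law, $e_{j-1}-e_j=\mu_ju_j$ with $\mu_j>0$. Summing over $j$ gives $\sum_j\mu_ju_j=0$, in contradiction to $\sum_j\mu_j\ip{v}{u_j}<0$.
\end{proof}

\end{document}
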